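\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\G}{\mathbf{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}

\title[Mader's theorem in infinite graphs]{Mader's theorem in infinite graphs with countably many disjoint odd cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jo\'o extended the Lov\'asz-Cherkassky theorem on edge-disjoint $T$-paths to all infinite graphs without odd inner cuts. He conjectured that Mader's theorem, which needs no parity assumption, extends as well. We prove this for graphs of any size that have no uncountable family of pairwise disjoint odd inner cuts. We also prove that every countable graph has strongly maximal systems of edge-disjoint, of vertex-disjoint and of internally vertex-disjoint $T$-paths. Both results follow from a stability theorem: the existence of a strongly maximal packing in Mader's $\mathcal S$-paths problem survives the addition of countably many vertices.
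\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A minimax theorem says little about infinite graphs when it is read as an equality of cardinals. The meaningful question is whether a primal and a dual object can be found that satisfy the complementary slackness conditions. The answer is positive for Menger's theorem, by Aharoni and Berger \cite{AB}, and for Tutte's theorem, by Aharoni \cite{AhMatch}.

We study this question for packings of $T$-paths. Let $G=(V,E)$ be a graph and let $T\subseteq V$ with $|T|\geq 2$. A \emph{$T$-path} joins two distinct vertices of $T$ and has no inner vertex in $T$. An \emph{odd inner cut} is a cut $\delta(X)$ of finite odd size with $X\subseteq V\setminus T$. The graph is \emph{inner Eulerian} if it has no such cut. Jo\'o generalized the theorem of Lov\'asz \cite{Lov} and Cherkassky \cite{Che} as follows.

\begin{theorem}[Jo\'o \cite{JooInf}]\label{thm:Joo}
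If $G$ is inner Eulerian, then it has a system $\cP$ of edge-disjoint $T$-paths with the following property. For each $t\in T$, one can choose an edge from every path of $\cP$ ending at $t$ so that the chosen edges form a cut separating $t$ from $T-t$.
\end{theorem}

There are variants in which ends may serve as terminals \cite{JJKKM,AR}, but they keep a parity hypothesis. For finite graphs, Mader determined the maximum number of edge-disjoint \cite{MaderE} and of internally vertex-disjoint \cite{MaderV} $T$-paths without any such hypothesis. The vertex-disjoint case is due to Gallai \cite{Gallai}.

A member $\cP$ of a family of path-systems is \emph{strongly maximal} if $|\cQ\setminus\cP|\leq|\cP\setminus\cQ|$ for every member $\cQ$. Jo\'o conjectured that a strongly maximal system exists in every graph in each of these three settings, and that the three minimax theorems extend structurally \cite[Conjecture 1.5 and Section 5]{JooCtbl}. To our knowledge this was open even for countable graphs.

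\subsection{The main result}
A \emph{$T$-partition} is a family $\mathcal X=\{X_t: t\in T\}$ of disjoint vertex sets, called \emph{zones}, with $X_t\cap T=\{t\}$. Its \emph{components} are the vertex sets of the components of $G-\bigcup\mathcal X$. A system $\cP$ of edge-disjoint $T$-paths forms a \emph{Mader pair} with $\mathcal X$ if the following hold.
\begin{enumerate}[label=(M\arabic*)]
\item A path of $\cP$ from $s$ to $t$ runs first in $X_s$, then in at most one component, and then in $X_t$.
\item Every edge between two different zones is used by $\cP$.
\item For every component $Y$, at most one edge of $\delta(Y)$ is unused.
\end{enumerate}
These are the complementary slackness conditions of Mader's edge theorem.

\begin{theorem}\label{thm:main}
If $G$ has no uncountable family of pairwise disjoint odd inner cuts, then it has a Mader pair.
\end{theorem}

The hypothesis covers all inner Eulerian graphs, all countable graphs, and all graphs obtained by adding countably many edges to an inner Eulerian graph. Theorem~\ref{thm:Joo} is an ingredient of the proof. We do not settle the conjecture for graphs with uncountably many disjoint odd inner cuts.

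We obtain Theorem~\ref{thm:main} from a result about Mader's $\mathcal S$-paths problem, which contains all three settings. A \emph{coloured graph} $\G=(G,T,c)$ consists of a graph $G$, a set $T$ of \emph{terminals} and a colouring $c$ of $T$. A \emph{link} is a path that joins two terminals of different colours and contains no further terminal. A \emph{packing} is a set of vertex-disjoint links.

\begin{theorem}[Stability theorem]\label{thm:stab}
Let $Z$ be a countable set of vertices of a coloured graph $\G$. If $\G-Z$ has a strongly maximal packing, then so does $\G$.
\end{theorem}

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $T$, a countable graph has a strongly maximal system of edge-disjoint $T$-paths, one of vertex-disjoint $T$-paths, and one of internally vertex-disjoint $T$-paths. The last two also exist in every rayless graph.
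\item If $G-D$ has a Mader pair for a countable edge set $D$, then so does $G$.
\item A coloured graph has a strongly maximal packing if it has only countably many non-terminals, or if two colours account for all but countably many terminals.
\end{enumerate}
\end{corollary}

In each case the packing comes with a dual certificate (Lemmas~\ref{lem:pair} and~\ref{lem:cert}).

\subsection{Difficulties compared to the Eulerian case}
In an inner Eulerian graph every terminal attains its own optimal cut, so the dual object can be found first, by the Aharoni-Berger theorem. With odd cuts the terminals compete, and the dual object has to be built together with the paths.

For countable graphs we do this with \emph{waves}, which are partial solutions that carry their own certificate. The plan is to remove a maximal wave and then link the remaining terminals one at a time. It comes from Aharoni's proof of the countable Erd\H os-Menger conjecture \cite{AhCtbl} (see also \cite[Section 8.4]{Diestel}), and Steffens \cite{Steffens} treated countable matchings in a similar spirit. Our waves must also account for parity, so extending one is no longer a matter of cutting paths at a separator. Instead we extract waves from Mader's finite theorem by a gadget and compactness (Lemma~\ref{lem:extract}).

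A further obstacle is that a terminal can take over an unfinished path of its own colour. If this happens infinitely often, the terminal is never linked. We prevent it by freezing the unfinished paths, and show afterwards that nothing was lost (Lemma~\ref{lem:one}).

For uncountable graphs we solve an auxiliary countable problem that contains infinitely many copies of every finite configuration occurring outside a countable core. The closest earlier result of this kind that we know of is that of Aharoni and Diestel \cite{AD}. They proved the Erd\H os-Menger conjecture when all but countably many sources can be linked.

\subsection{The structure of the paper}
Sections~\ref{sec:not} and~\ref{sec:pre} contain notation and the finite theorems that we use. In Section~\ref{sec:red} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from the Stability theorem. Section~\ref{sec:torso} reduces the latter to countable coloured graphs, and Section~\ref{sec:ctbl} treats these. Section~\ref{sec:out} discusses what remains open.

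\section{Notation}\label{sec:not}
\subsection{Graph theory}
Graphs may have parallel edges but no loops. Coloured graphs may be assumed simple. Paths are finite, and a path is \emph{trivial} if it has a single vertex. We write $uPv$ for the subpath of $P$ between $u$ and $v$, and concatenate such symbols as usual. The set of edges with exactly one end in $X$ is $\delta(X)$.

Two path-systems are \emph{close} if their symmetric difference is finite. An \emph{improvement} of $\cP$ is a system $\cQ$ of the same kind that is close to $\cP$ and satisfies $|\cQ\setminus\cP|>|\cP\setminus\cQ|$. Finite sets count as countable.

\subsection{Set theory}
An \emph{elementary submodel} is an elementary submodel of $H(\theta)$ for a sufficiently large $\theta$; see \cite{Soukup}. If $M$ is one, then everything definable from elements of $M$ is in $M$, and every countable element of $M$ is a subset of $M$.

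In compactness arguments we have a directed family of finite substructures $H$. We fix an ultrafilter on it that contains $\{H: H\supseteq H_0\}$ for every $H_0$. A statement holds \emph{for most $H$} if the set of those $H$ for which it holds is in the ultrafilter.

\section{Preliminaries}\label{sec:pre}

\begin{theorem}[Mader \cite{MaderE}]\label{thm:MaderE}
In a finite graph, the maximum number of edge-disjoint $T$-paths equals the minimum, over all $T$-partitions, of the number of edges between different zones plus $\sum_Y\lfloor|\delta(Y)|/2\rfloor$. Here $Y$ ranges over the components.
\end{theorem}

\begin{theorem}[Mader \cite{MaderV}, in the form given in \cite{Schrijver}]\label{thm:MaderV}
In a finite coloured graph, the maximum size of a packing equals the minimum of $|U_0|+\sum_{i=1}^n\lfloor|B_i|/2\rfloor$. The minimum is over all partitions $U_0,\dots,U_n$ of $V$ such that every link avoiding $U_0$ has an edge inside some $U_i$. The set $B_i$ consists of the vertices of $U_i$ that are terminals or have a neighbour outside $U_0\cup U_i$.
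\end{theorem}

\begin{observation}\label{obs:fin}
A packing, or a system of edge-disjoint $T$-paths, is strongly maximal if and only if it has no improvement.
\end{observation}
\begin{proof}
Suppose that $|\cQ\setminus\cP|>|\cP\setminus\cQ|$. If $\cP\setminus\cQ$ is finite, keep only $|\cP\setminus\cQ|+1$ paths of $\cQ\setminus\cP$. If it is infinite, note that each of its paths conflicts with only finitely many paths of $\cQ$. Hence some path of $\cQ\setminus\cP$ can be added to $\cP$.
\end{proof}

\begin{observation}\label{obs:shrink}
If each link $P$ of a strongly maximal packing $\cP$ is replaced by a link $P'$ with $V(P')\subseteq V(P)$, then the resulting packing $\cP'$ is strongly maximal.
\end{observation}
\begin{proof}
Let $\cQ$ be an improvement of $\cP'$. For all but finitely many $P\in\cP$, we have $P'\in\cQ$ and $P$ avoids the links of $\cQ\setminus\cP'$. Changing these $P'$ back to $P$ gives an improvement of $\cP$.
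\end{proof}

\section{Reduction to the Stability theorem}\label{sec:red}

\begin{lemma}\label{lem:pair}
A system $\cP$ of edge-disjoint $T$-paths is strongly maximal if and only if it belongs to a Mader pair.
\end{lemma}
\begin{proof}
Given a $T$-partition, a \emph{crossing} is a subpath that joins two different zones and has no inner vertex in a zone. Every $T$-path contains a crossing. A crossing is either an edge between zones or uses two edges of $\delta(Y)$ for a component $Y$.

Suppose that $\cP$ belongs to a Mader pair and that $\cQ$ is close to $\cP$. An edge between zones that is used by $\cQ\setminus\cP$ is the only crossing of a path in $\cP\setminus\cQ$. If $m$ paths of $\cP\setminus\cQ$ pass through $Y$, then at most $2m+1$ edges of $\delta(Y)$ are available to $\cQ\setminus\cP$. Hence $\cQ$ is not an improvement.

Now let $\cP$ be strongly maximal. If $G$ is finite, take a minimizing $T$-partition in Theorem~\ref{thm:MaderE}. Equality forces that each path of $\cP$ has exactly one crossing, that (M2) holds, and that at most one edge of each $\delta(Y)$ lies in no crossing. That edge is unused, because a $T$-path uses an even number of edges of $\delta(Y)$. This gives (M1) and (M3).

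In general, consider the finite subgraphs $H$ that contain every path of $\cP$ with which they share an edge. The paths of $\cP$ in $H$ form a maximum system there, so they form a Mader pair with some $\{X^H_t\}$. Let $X_t$ consist of the vertices that lie in $X_t^H$ for most $H$. Then (M2) holds. So does (M1), because there are only finitely many possible patterns on each path.

Call a vertex \emph{drifting} if it lies in no $X_t$, but lies in some zone of $H$ for most $H$. By (M1), no path of $\cP$ contains a drifting vertex. Suppose that $e,f\in\delta(Y)$ are distinct unused edges for a component $Y$, and join their ends in $Y$ by a path $W$ in $Y$. Choose $H$ containing $e$, $f$ and $W$ with the following properties:
\begin{itemize}
\item the outer ends of $e$ and $f$ lie in zones of $H$;
\item the drifting vertices of $W$ lie in zones of $H$ other than the one containing the outer end of $e$;
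\item the other vertices of $W$ lie in no zone of $H$.
\end{itemize}
By (M2) in $H$, the inner end of $e$ is not drifting, so it lies in a component of the partition of $H$. Follow $W$ and then $f$ until this component is left. The edge by which we leave is $f$ or has a drifting end, so it is unused and different from $e$. This contradicts (M3) in $H$.
\end{proof}

The next lemma uses the argument from Soukup's proof \cite{Soukup} of Nash-Williams' cycle decomposition theorem.

\begin{lemma}\label{lem:odd}
If $G$ has no uncountable family of pairwise disjoint odd inner cuts, then $G-D$ is inner Eulerian for some countable $D\subseteq E$.
\end{lemma}
\begin{proof}
Contract $T$ to a single vertex to obtain $G'$. The odd inner cuts become the odd cuts of $G'$. The union $D_0$ of a maximal disjoint family of odd cuts is countable and meets every odd cut. Take a countable elementary submodel $M\ni G',D_0$ and put $D=E\cap M$.

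Suppose that $G'-D$ has an odd cut. Then it has an odd bond $B$. Let $Y_1,Y_2$ be the components of $G'-D-B$ that $B$ joins. If some $Y_i$ has no vertex in $M$, then no edge of $D$ is incident with it. In that case $B$ is an odd cut of $G'$ avoiding $D_0$, which is impossible.

So there are vertices $y_i\in Y_i\cap M$. The countable set $D\cup B$ separates them in $G'$. By elementarity some countable edge set in $M$ separates them, and this set is contained in $D$. But $y_1$ and $y_2$ are connected in $G'-D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(b)]
An edge inside $T$ is a $T$-path and lies on no other $T$-path, so we may assume that there are no such edges. Let $\mathbf L(G)$ be the coloured graph on $E$ in which two edges are adjacent if they share an end outside $T$. Its terminals are the edges incident with $T$, each coloured by its end in $T$.

The edges of a $T$-path form a link, and the vertex set of every link contains the edge set of a $T$-path. By Observations~\ref{obs:fin} and~\ref{obs:shrink}, $G$ has a strongly maximal system of edge-disjoint $T$-paths if and only if $\mathbf L(G)$ has a strongly maximal packing. Since $\mathbf L(G-D)=\mathbf L(G)-D$, the claim follows from Theorem~\ref{thm:stab} and Lemma~\ref{lem:pair}.
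\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D$ from Lemma~\ref{lem:odd} and apply Theorem~\ref{thm:Joo} to $G-D$. Let $\cP$ be the resulting system and let $\cQ$ be close to it. For each $t\in T$, the cut belonging to $t$ shows that no more paths of $\cQ\setminus\cP$ end at $t$ than paths of $\cP\setminus\cQ$. Summing over $t$, we see that $\cP$ is strongly maximal in $G-D$. Now apply Lemma~\ref{lem:pair} and Corollary~\ref{cor:main}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(a) and (c)]
Taking $Z=V$ in Theorem~\ref{thm:stab} shows that countable coloured graphs have strongly maximal packings. By Schmidt's theorem (see \cite[Chapter 8]{Diestel}), every rayless graph has an ordinal rank. Rank $0$ means finite, and a graph of positive rank has a finite vertex set whose deletion leaves only components of smaller rank. Strongly maximal packings of the components combine to a strongly maximal packing. So induction on the rank shows that rayless coloured graphs have one too.

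Vertex-disjoint $T$-paths are the packings for an injective colouring. For internally vertex-disjoint $T$-paths, set aside the edges inside $T$ and delete $T$. For each edge $tv$ with $t\in T$ and $v\notin T$, attach to $v$ a new leaf as a terminal of colour $t$. This preserves countability and raylessness. The edge-disjoint case follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:pair}.

For (c), delete the countably many exceptional vertices. If only terminals remain, then the packings are the matchings of a graph, and every graph has a strongly maximal matching \cite{AhMatch}. If only two colours remain, then by \cite{AB} there is a packing from whose links one can choose one vertex each so as to meet every link. Such a packing is strongly maximal.
\end{proof}

\section{Reduction of the Stability theorem to countable graphs}\label{sec:torso}

In this section we derive Theorem~\ref{thm:stab} from the following special case.

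\begin{theorem}\label{thm:ctbl}
Every countable coloured graph has a strongly maximal packing.
\end{theorem}

Let $\cP_0$ be a strongly maximal packing of $\G-Z$. Take a countable elementary submodel $M\ni\G,Z,\cP_0$ and put $N=V\cap M$. Then $Z\subseteq N$, and each link of $\cP_0$ lies in $N$ or avoids it. A colour is \emph{old} if it is in $M$, and \emph{new} otherwise.

A \emph{piece} is a finite set $U\subseteq V\setminus Z$ that contains every link of $\cP_0$ that it meets. Let $\nu(U)$ be the number of these links. Since $\cP_0$ is strongly maximal, $\nu(U)$ is the maximum size of a packing in $\G[U]$. Also, $\nu$ is additive on disjoint pieces.

Let $U$ be a piece avoiding $N$, and let $F\subseteq N$ be finite. A \emph{copy} of $(U,F)$ is a set $U'$ together with a bijection $U\to U'$ that
\begin{itemize}
\item preserves adjacency within $U$ and adjacency to each vertex of $F$;
\item preserves terminals and non-terminals, and equality and inequality of colours;
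\item keeps each old colour and sends new colours to new colours.
\end{itemize}
Two pairs with the same $F$ have the same \emph{type} if they are copies of each other. There are only countably many types.

\begin{claim}\label{cl:copies}
For every such $(U,F)$ and every countable set $A$, there is a piece that is a copy of $(U,F)$, avoids $N\cup A$, and has no new colour in $A$.
\end{claim}
\begin{proof}
Let $C_0$ be the set of old colours occurring in $U$. Let $\mathcal U$ be the family of pieces avoiding $F$ that satisfy the definition of a copy of $(U,F)$ when ``old'' is read as ``in $C_0$''. This family is definable from $\G,Z,\cP_0,F,C_0$ and a finite pattern, so $\mathcal U\in M$.

Suppose that some countable set contains, for each $U'\in\mathcal U$, a vertex of $U'$ or a colour of $U'$ outside $C_0$. Then some such set is an element of $M$, and hence a subset of $M$. The piece $U\in\mathcal U$ shows that this is impossible. In particular, $A\cup M$ is not such a set, which proves the claim.
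\end{proof}

We build a countable coloured graph $\mathbf H$. Start with $\G[N]$. For each type, represented by $(U,F)$, add infinitely many disjoint abstract copies of $(U,F)$. Each copy has no neighbours outside itself and $F$, and its new colours occur nowhere else. Let $\cP_{\mathbf H}$ be a strongly maximal packing of $\mathbf H$.

A copy is \emph{used} if some link of $\cP_{\mathbf H}$ has vertices both inside and outside it. Such a link meets the finite set $F$. Therefore \emph{only finitely many copies of each type are used}.

By Claim~\ref{cl:copies} we can choose, one after the other, a piece $\widehat C$ of the same type for each used copy $C$. We choose these pieces to avoid $N$ and each other, and to share no new colour. The links of $\cP_{\mathbf H}$ that are not contained in unused copies then correspond to disjoint links of $\G$. Let $\cP$ consist of these links and of the links of $\cP_0$ that avoid $N$ and all the $\widehat C$.

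\begin{claim}
The packing $\cP$ is strongly maximal in $\G$.
\end{claim}
\begin{proof}
Suppose that $\cQ$ is an improvement. Choose a piece $U$ avoiding $N$ that contains all vertices outside $N$ of the links in $\cP\triangle\cQ$, and that contains each $\widehat C$ that it meets. Write
\[U=U_0\cup\widehat C_1\cup\dots\cup\widehat C_k,\]
where $U_0$ is a piece avoiding all the $\widehat C$. Every edge of $\cQ$ that leaves $U$ ends in $N$. Let $F$ be the finite set of these ends, and let $C^*$ be an unused copy of the type of $(U,F)$.

Let $\cQ'$ consist of the links of $\cQ$ that lie in $N\cup U\cup\bigcup_C\widehat C$. The other links of $\cQ$ belong to $\cP\cap\cP_0$. Transport $\cQ'$ to $\mathbf H$ by fixing $N$, mapping $U$ to $C^*$, and mapping each $\widehat C$ outside $U$ back to $C$. Edges are mapped to edges, because a set $\widehat C$ outside $U$ is met only by links of $\cP\cap\cQ$. Terminals of different colours are mapped to terminals of different colours. So we obtain a packing of $\mathbf H$, and it avoids $C_1,\dots,C_k$.

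Add to it a packing of size $\nu(\widehat C_i)$ inside each $C_i$, and the links of $\cP_{\mathbf H}$ that lie in unused copies other than $C^*$. The result is close to $\cP_{\mathbf H}$. At most $\nu(U)$ links of $\cP_{\mathbf H}$ lie in $C^*$, so the net increase in the number of links is at least
\[1+\nu(U_0)+\sum_{i=1}^k\nu(\widehat C_i)-\nu(U)=1.\]
This contradicts the strong maximality of $\cP_{\mathbf H}$.
\end{proof}

\section{Proof of the countable case}\label{sec:ctbl}

Countability is not needed until Lemma~\ref{lem:one}.

\subsection{Barriers and waves}
We use the dual objects of Theorem~\ref{thm:MaderV} in a form close to that of Seb\H o and Szeg\H o \cite{SS}. A \emph{barrier} of $\G$ is a pair $(S,\varphi)$. Here $S\subseteq V$, and $\varphi$ is a function on a set $X$ with $T\setminus S\subseteq X\subseteq V\setminus S$ that agrees with $c$ on $T\setminus S$. The other values of $\varphi$ are arbitrary.

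An edge is \emph{flat} if its ends lie in $X$ and have the same value. The \emph{cells} are the vertex sets of the components of $G-S$ after the flat edges are deleted. A \emph{bridge} is a path in $G-S$ whose ends lie in $X$ and have different values, and which has no inner vertex in $X$. Each bridge lies in a cell, and each link avoiding $S$ contains a bridge.

Let $R\subseteq V$. An \emph{$R$-stub} is a path that starts at a terminal, contains no other terminal, and meets $R$ exactly in its last vertex. Its \emph{colour} is that of its first vertex. An \emph{$R$-packing} is a set of disjoint paths, each of which is an $R$-stub or a link with at most one vertex in $R$.

Links have weight $2$ and stubs have weight $1$. If $\cQ$ is close to $\cP$, its \emph{gain} over $\cP$ is the weight of $\cQ\setminus\cP$ minus the weight of $\cP\setminus\cQ$. This is the net number of newly covered terminals. An $R$-packing is \emph{optimal} if no $R$-packing close to it has positive gain.

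A \emph{state} is a pair $\sigma=(R,\cP)$, where $\cP$ is an $R$-packing that covers $T\cap R$ and whose links avoid $R$. The uncovered terminals are its \emph{holes}. Its \emph{residual graph} $\G/\sigma$ is $G[R]$, with the last vertices of the stubs as terminals, each coloured like its stub.

A state is a \emph{wave} if there is a barrier for which $R$ is a union of cells, and in each link one can choose a \emph{core}, either a vertex of $S$ or a bridge, so that the following hold. The cells outside $R$ are called \emph{closed}.
\begin{enumerate}[label=(W\arabic*)]
\item Every vertex of $S$ is a core.
\item In each closed cell, at most one vertex of $X$ is not an end of a core. Such a vertex is called \emph{spare}.
\item $X\cap R$ is the set of last vertices of the stubs.
\end{enumerate}

\begin{observation}\label{obs:stub}
Every vertex of a stub of a wave lies in $X$, and its value is the colour of the stub.
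\end{observation}
\begin{proof}
The stub avoids $S$, and both of its ends lie in $X$. Its vertices in $X\setminus R$ are spare, so its vertices in $X$ lie in distinct cells. Two consecutive ones must therefore be joined by a flat edge of the stub.
\end{proof}

\begin{lemma}\label{lem:count}
Let $(R,\cP)$ be a wave of $\G$. Let $\G'$ be $\G$, or be obtained from $\G$ by turning a terminal into a non-terminal. Let $\cQ$ be an $R$-packing of $\G'$ close to $\cP$. Then the gain of $\cQ$ over $\cP$ is at most $0$. If it is $0$, then $(R,\cQ)$ is a wave of $\G'$ with the same barrier.
\end{lemma}
\begin{proof}
The barrier is also a barrier of $\G'$. We charge each $Q\in\cQ\setminus\cP$ as follows.
\begin{itemize}
\item If $Q$ meets $S$, charge it to one of its vertices in $S$.
\item If $Q$ is a link avoiding $S$, charge it to one of its bridges. This bridge lies in a closed cell, since $Q$ has at most one vertex in $R$.
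\item If $Q$ is a stub avoiding $S$, charge it to its last vertex. This vertex lies in $X\cap R$, since it is a terminal or is reached by a flat edge.
\end{itemize}
A charged vertex of $S$ is the core of a link of $\cP\setminus\cQ$. A charged vertex of $X\cap R$ is the end of a stub of $\cP\setminus\cQ$. If a closed cell contains $m$ cores of $\cP\setminus\cQ$, then at most $2m+1$ of its vertices in $X$ are available to $\cQ\setminus\cP$, so at most $m$ bridges in it are charged. This proves the inequality.

If equality holds, then each core of $\cP\setminus\cQ$ in $S$ is charged by a link, each end of a stub of $\cP\setminus\cQ$ is charged by a stub, and each closed cell has exactly $m$ charged bridges. Use the charges as cores. Then (W1)--(W3) hold, and the terminals in $R$ are covered. A link of $\cQ$ avoids $X\cap R$ by (W3). If it contained a vertex of $R\setminus X$, then both neighbours of this vertex on the link would lie in $S$, contrary to (W1). So the links avoid $R$.
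\end{proof}

\begin{lemma}\label{lem:cert}
A packing $\cP$ is strongly maximal if and only if $(\emptyset,\cP)$ is a wave.
\end{lemma}
\begin{proof}
One direction follows from Lemma~\ref{lem:count}. For the other, suppose first that $\G$ is finite, and take a minimizing partition in Theorem~\ref{thm:MaderV}. Put $S=U_0$ and $X=\bigcup_iB_i$. Delete $U_0$ and all edges inside the sets $U_i$. Each remaining component has terminals of at most one colour. For $x\in X$, let $\varphi(x)$ be the colour in the component of $x$, or a dummy value if that component has no terminal.

All edges of $G-S$ between different sets $U_i$ are now flat, so each cell lies in a single $U_i$. Hence
\[|S|+\sum_K\lfloor|K\cap X|/2\rfloor\leq|\cP|,\]
where $K$ ranges over the cells. Any choice of cores therefore satisfies (W1) and (W2).

In general, consider the finite sets $H\subseteq V$ that contain each link of $\cP$ that they meet. These links form a maximum packing of $\G[H]$, so we obtain a barrier $(S_H,\varphi_H)$, with domain $X_H$, and a choice of cores. Put a vertex into $S$ or $X$ if it lies in $S_H$ or $X_H$, respectively, for most $H$. For $x\in X$, let $\varphi(x)$ be the class of $(\varphi_H(x))_H$ in the ultrapower, where each colour is identified with the class of a constant sequence. Give each link the core that it has for most $H$.

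Then (W1) holds. Two spare vertices in one cell would be joined by a finite path in that cell, and so would violate (W2) for most $H$.
\end{proof}

\subsection{Extracting a wave from an optimal packing}
To \emph{trim} a system of paths at a set $R'$, we cut each stub at its first vertex in $R'$. We replace each link with at least two vertices in $R'$ by the two $R'$-stubs at its ends. The other links are left unchanged.

\begin{lemma}\label{lem:extract}
Let $\cP$ be an optimal $R$-packing. Then there is a set $R'$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every stub of $\cP$ meets $R'$. Every link of $\cP$ avoids $R'$ or meets it in a non-trivial subpath.
\item Trimming $\cP$ at $R'$ gives a wave $(R',\cP')$. Its holes are the terminals not covered by $\cP$.
\item If the links of $\cP$ avoid $R$, then $R\subseteq R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
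Add a set $Y$ of new terminals of pairwise distinct, previously unused colours. It consists of a vertex $y_P$ for each stub $P\in\cP$ and three further vertices $y_0,y_1,y_2$. Join each vertex of $Y$ to all other vertices of $Y\cup R$. Let $\cP^+$ consist of the links of $\cP$, the stubs $P$ extended by $y_P$, and the edge $y_1y_2$.

The packing $\cP^+$ is strongly maximal. Indeed, an improvement has gain at least $2$. Since $y_0$ is the only uncovered vertex of $Y$, at least $1$ of this gain comes from $T$. Discard the links with both ends in $Y$, cut each link from $T$ to $Y$ at its first vertex in $R$, and trim the others at $R$. This gives an $R$-packing of positive gain over $\cP$, a contradiction.

By Lemma~\ref{lem:cert}, $(\emptyset,\cP^+)$ is a wave, with barrier $(S,\varphi)$, say. For $y\in Y$, exchanging $y$ and $y_0$ gives a packing of gain $0$ that misses $y$. By Lemma~\ref{lem:count} and (W1), $y\notin S$. Hence $Y\cup(R\setminus S)$ lies in a single cell $K$, and $y_0$ is the spare vertex of $K$.

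We claim that a link $P\in\cP^+$ that meets $K$ does so exactly in its core. Every vertex of $P$ in $K\cap X$ is an end of the core of $P$. Now let $v\in K\setminus X$ lie on $P$, and follow $P$ in both directions to the nearest vertices in $S\cup X$. By (W1), at most one of these two vertices lies in $S$. So one of them lies in $K\cap X$, and the core of $P$ is a bridge in $K$. Then $P$ avoids $S$, both vertices are ends of the core, and $v$ lies on the core.

Put $R'=K\setminus Y$. The claim gives (i), and shows that $X\cap R'$ is the set of last vertices of the stubs of $\cP'$. So the restriction of the barrier to $\G$ witnesses (ii). Finally, the core of each extended stub is a bridge. If the links of $\cP$ avoid $R$, it follows from (W1) that $R\cap S=\emptyset$, which gives (iii).
\end{proof}

\subsection{Loose graphs}
Let $\sigma$ be a state of $\G$ and let $\tau$ be a state of $\G/\sigma$. Extend each path of $\tau$, at each of its terminals, by the stub of $\sigma$ that ends there, and add the links of $\sigma$. This gives a state $\sigma*\tau$ with residual graph $(\G/\sigma)/\tau$. It has no holes if $\sigma$ and $\tau$ have none.

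\begin{lemma}\label{lem:ops}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\sigma$ and $\tau$ are waves, then so is $\sigma*\tau$.
\item Let $(R,\cP)$ be a wave, and suppose that each path of $\cP$ lies in $Z$ or avoids $Z$. Then $R\setminus Z$ and the paths avoiding $Z$ form a wave of $\G-Z$.
\item Let $\sigma_\alpha=(R_\alpha,\cP_\alpha)$, for $\alpha$ below a limit ordinal, be waves built by (i) at successor steps and by (iii) at limit steps. Put $R=\bigcap_\alpha R_\alpha$. Then $R$, all links of the $\cP_\alpha$, and all their stubs that end in $R$ form a wave.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(S,\varphi)$ and $(S',\varphi')$ be the two barriers, and let $R$ be the vertex set of $\G/\sigma$. Take $S\cup S'$, and use $\varphi$ outside $R$ and $\varphi'$ inside $R$. By Observation~\ref{obs:stub}, $\varphi'$ agrees with $\varphi$ on $(X\cap R)\setminus S'$. So each edge between $R$ and a closed cell of $\sigma$ stays flat or has an end in $S'$. The new cells are therefore the closed cells of $\sigma$ and the cells of $\tau$. We keep all cores.

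(ii) Restrict the barrier. Cells can only split, and no new spare vertex appears.

(iii) Along the sequence, links keep their cores, closed cells stay closed cells, and a stub ending in $R$ never changes. Let $S=\bigcup_\alpha S_\alpha$, and let $\varphi$ be the restriction of $\bigcup_\alpha\varphi_\alpha$ to $V\setminus S$. Each vertex outside $R\cup S$ lies in a closed cell from some stage on. These cells are exactly the cells outside $R$ in the limit, and (W1)--(W3) are inherited.
\end{proof}

A coloured graph is \emph{loose} if all of its waves have $R=V$. In particular, no wave of a loose graph has a hole. Iterating Lemma~\ref{lem:ops}(i) and (iii) for as long as $R$ can be decreased, we obtain the following.

\begin{corollary}\label{cor:loose}
Every coloured graph has a wave with a loose residual graph.
\end{corollary}

A \emph{small change} either deletes a terminal or turns a non-terminal into a terminal of any colour.

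\begin{lemma}\label{lem:small}
If $\G'$ is obtained from a loose graph $\G$ by a small change, then no wave of $\G'$ has a hole.
\end{lemma}
\begin{proof}
Suppose that $(R,\cP)$ is a wave of $\G'$ with barrier $(S,\varphi)$ and with a hole $h$. Since $\G$ is loose, Lemma~\ref{lem:extract} shows that every optimal $R$-packing of $\G$ covers all terminals of $\G$. Since $h\notin R$, it suffices to find a wave of $\G$ of the form $(R,\cQ)$.

Suppose first that a vertex $x$ was turned into a terminal. Removing from $\cP$ the path containing $x$, if there is one, leaves an $R$-packing of $\G$. By Lemma~\ref{lem:count}, all $R$-packings of $\G$ close to $\cP$ have gain at most $0$. Let $\cQ$ be one of maximum gain. It is optimal, so it covers every terminal of $\G'$ except $x$, whereas $\cP$ misses $h$. Hence its gain is $0$, and $(R,\cQ)$ is a wave of $\G$ by Lemma~\ref{lem:count}.

Now suppose that $\G'=\G-s$. An $R$-packing of $\G$ close to $\cP$ has gain at most $2$, as we see by removing the path containing $s$ and applying Lemma~\ref{lem:count}. Let $\cQ$ be one of maximum gain. It covers all terminals, including $s$ and $h$, so its gain is $2$. Thus $s$ lies on a link $Q$, and $(R,\cQ-Q)$ is a wave of $\G'$ with barrier $(S,\varphi)$.

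In particular, $Q$ avoids $S\cup(X\cap R)$. A vertex of $Q$ in $R\setminus X$ would need two neighbours on $Q$ in $S+s$, so $Q$ avoids $R$. Hence $(R,\cQ)$ is a wave of $\G$ with barrier $(S+s,\varphi)$, where $s$ is the core of $Q$.
\end{proof}

\subsection{Linking one terminal}

\begin{lemma}\label{lem:one}
Let $t$ be a terminal of a countable loose graph $\G$. Then $\G$ has a state without holes, with a loose residual graph, in which $t$ lies on a link.
\end{lemma}
\begin{proof}
Suppose not. By Corollary~\ref{cor:loose} and Lemma~\ref{lem:small}, we then have the following.
\begin{itemize}
\item[($\dagger$)] There is no state without holes in which $t$ lies on a link and whose residual graph is obtained from a loose graph by a small change.
\end{itemize}
We will construct a wave of $\G$ in which $t$ is a hole.

\medskip\noindent\emph{Routes and exits.}
We define finite sets $\{t\}=D_0\subseteq D_1\subseteq\cdots$ with $D_n\cap T=\{t\}$. We also define waves $\sigma_n=(R_n,\cP_n)$ of $\G-D_n$ that have no holes and have loose residual graphs $\G_n$. The wave $\sigma_0$ is provided by Corollary~\ref{cor:loose} and Lemma~\ref{lem:small}.

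Let $\cL_n$ be the set of links of $\sigma_n$. Let $\Sigma_n$ be the set of vertices on its stubs, and give each such vertex the colour of its stub. Put $A_n=R_n\cup\Sigma_n$. The terminals outside $A_n$ are $t$ and the ends of the links in $\cL_n$.

A \emph{route} from $u$ to $v$ at stage $n$ is a pair $(\cL,Q)$ such that
\begin{itemize}
\item $\cL$ is a packing of $\G-A_n$ that is close to $\cL_n$ and misses exactly one terminal of $\G-A_n$, namely $u$;
\item $Q$ is a path from $u$ to $v$ that avoids $\cL$, and $Q-v$ avoids $A_n$.
\end{itemize}
The route is an \emph{exit} if $v\in R_n\setminus\Sigma_n$, or if $v\in\Sigma_n$ and the colour of $v$ differs from $c(u)$.

\begin{claim}\label{cl:exit}
Every exit at stage $n$ has $u=t$ and $v\in R_n\setminus\Sigma_n$.
\end{claim}
\begin{proof}
If $v$ lies on a stub $P$, then $Q$ and the initial segment of $P$ up to $v$ form a link. Together with $\cL$ and the other stubs, this link gives a state without holes in which $t$ lies on a link. Its residual graph is $\G_n$ minus the last vertex of $P$, contrary to $(\dagger)$.

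So $v\in R_n\setminus\Sigma_n$. Then $\cL$, $Q$ and the stubs of $\sigma_n$ form a state $\rho$ without holes. Its residual graph is $\G_n$ with $v$ turned into a terminal of colour $c(u)$. By $(\dagger)$, $t$ does not lie on a link of $\rho$, so $u=t$.
\end{proof}

\noindent\emph{The recursion.}
Fix an enumeration of $V$ of order type at most $\omega$. If there is no exit at stage $n$, we change nothing. Otherwise let $x$ be the first vertex at which an exit ends, and let $\rho$ be the state obtained from such an exit in the proof of Claim~\ref{cl:exit}. Take a wave $\tau$ of $\G/\rho$ with a loose residual graph. By Lemma~\ref{lem:small} it has no holes. If $x$ lay on a link of $\tau$, then $\rho*\tau$ would be a state as required by the lemma. So $x$ is the first vertex of a stub $P$ of $\tau$.

Put $D_{n+1}=D_n\cup V(P)$. Since $V(P)\subseteq R_n\setminus\Sigma_n$, Lemma~\ref{lem:ops}(ii) lets us regard $\sigma_n$ as a wave of $\G-D_{n+1}$, with residual graph $\G_n-V(P)$. Deleting $P$ from $\tau$ gives a wave $\tau-P$ of this graph. The residual graph of $\tau-P$ is a loose graph minus one terminal. It therefore has a wave $\tau'$ with no holes and with a loose residual graph. Put
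\[\sigma_{n+1}=\sigma_n*(\tau-P)*\tau'.\]

\medskip\noindent\emph{The limit.}
Put $D=D_\omega=\bigcup_nD_n$. Regard all the $\sigma_n$ as waves of $\G-D$, and let $\sigma_\omega$ be their limit in the sense of Lemma~\ref{lem:ops}(iii). Let $R_\omega$ be its residual vertex set and $\cL_\omega=\bigcup_n\cL_n$ its set of links.

Let $\Sigma_\omega$ consist of the vertices that lie in $\Sigma_n$ for all large $n$, with their colours. This set includes the vertices of the stubs that were extended infinitely often. Put $A_\omega=R_\omega\cup\Sigma_\omega$, so that $A_\omega=\bigcap_nA_n$. Define routes and exits at stage $\omega$ as before.

For $n<m\leq\omega$, both $A_m$ and the links of $\cL_m\setminus\cL_n$ lie in $A_n\setminus D_m$. Each vertex of $D_{n+1}\setminus D_n$ is reached by extending the exit used at stage $n$ along $P$. Adding the later links to this route, we see that
\begin{itemize}
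\item[($\ddagger$)] at stage $\omega$ there is a route from $t$ to every vertex of $D$.
\end{itemize}

\begin{claim}\label{cl:noexit}
There is no exit at stage $\omega$.
\end{claim}
\begin{proof}
Suppose that $(\cL,Q)$ is an exit ending at $v$. For all large $n$ we have $\cL_\omega\setminus\cL\subseteq\cL_n$, and $A_n$ avoids $Q-v$ and the links of $\cL\setminus\cL_\omega$. So $(\cL\setminus(\cL_\omega\setminus\cL_n),Q)$ is an exit at stage $n$ for all large $n$. At each such stage, a vertex not later than $v$ in the enumeration is added to $D$. Eventually this vertex is $v$ itself, contrary to $v\in A_\omega$.
\end{proof}

Let $\G^*$ be obtained from $\G$ by making all vertices of $\Sigma_\omega$ terminals, with their colours. For $B\subseteq\Sigma_\omega$, let $\langle B\rangle$ be the set of trivial paths on the vertices of $B$. The exchange argument in the next claim is that of Schrijver \cite{Schrijver}.

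\begin{claim}\label{cl:opt}
The set $\cL_\omega\cup\langle\Sigma_\omega\rangle$ is an optimal $A_\omega$-packing of $\G^*$.
\end{claim}
\begin{proof}
Its only uncovered terminal is $t$. So an $A_\omega$-packing $\cQ$ of positive gain would cover all terminals of $\G^*$. Consider the packings $\cL$ of $\G-A_\omega$ that are close to $\cL_\omega$ and miss exactly one terminal. Choose one that minimizes the finite number $|E(\cL)\setminus E(\cQ)|$, and let $u$ be the terminal that it misses. Follow the path $Q\in\cQ$ from $u$ to its first vertex $v$ that lies in $A_\omega$ or on $\cL$.

Suppose that $v\in A_\omega$. If $v\in\Sigma_\omega$, then $Q$ is a link of $\G^*$ ending at $v$, so the colour of $v$ is not $c(u)$. Thus $(\cL,uQv)$ is an exit whether or not $v\in\Sigma_\omega$, contrary to Claim~\ref{cl:noexit}.

So $v$ lies on some $P\in\cL$. Suppose that for an end $w$ of $P$, all edges of $vPw$ lie in $E(\cQ)$; this includes the case $v=w$. Then $Q=uQvPw$, and hence $c(w)\neq c(u)$. This can happen for at most one end of $P$. Let $w$ be this end if it exists, and otherwise let $w$ be any end of $P$ with $c(w)\neq c(u)$.

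Replace $P$ by the link $uQvPw$. The new packing again misses exactly one terminal. All added edges lie in $E(\cQ)$, and some removed edge does not. This contradicts the choice of $\cL$.
\end{proof}

\noindent\emph{The wave.}
By Claim~\ref{cl:opt} and Lemma~\ref{lem:extract}, trimming $\cL_\omega\cup\langle\Sigma_\omega\rangle$ at a suitable set $R'\supseteq A_\omega$ gives a wave $\pi$ of $\G^*$ whose only hole is $t$.

We have $D\cap R'=\emptyset$. Otherwise, by $(\ddagger)$, there is a route $(\cL,Q)$ from $t$ to a vertex of $R'$. Cut $Q$ at its first vertex in $R'$ and trim $\cL\cup\langle\Sigma_\omega\rangle$ at $R'$. This gives an $R'$-packing of gain $1$ over $\pi$, contrary to Lemma~\ref{lem:count}.

It remains to undo the freezing of the stubs. Put
\[\cQ_0=\cL_\omega\cup\langle\Sigma_\omega\cap R_\omega\rangle.\]
By Observation~\ref{obs:stub}, applied to the waves $\sigma_n$, the barrier of $\sigma_\omega$ is also a barrier of $\G^*-D$. It shows that $(R_\omega,\cQ_0)$ is a wave of $\G^*-D$.

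Let $\cQ_1$ consist of $\langle\Sigma_\omega\cap R_\omega\rangle$ and of the subpaths in which the links of $\cL_\omega$ meet $R'$. This is an $R_\omega$-packing of $\G^*/\pi$, and the terminals that it misses are the vertices of $\Sigma_\omega\setminus R_\omega$.

We claim that $\cQ_1$ is optimal. Take an $R_\omega$-packing of $\G^*/\pi$ of positive gain over $\cQ_1$, extend its paths by the stubs of $\pi$, and add the links of $\pi$. The result is an $R_\omega$-packing of positive gain over $\cQ_0$. It avoids $D$, because $R'$ and the paths of $\pi$ do. This contradicts Lemma~\ref{lem:count}.

By Lemma~\ref{lem:extract}, $\G^*/\pi$ has a wave $\pi'$ whose residual graph contains $R_\omega$ and whose holes are the vertices of $\Sigma_\omega\setminus R_\omega$. In the wave $\pi*\pi'$ of $\G^*$, the holes are $t$ and the vertices of $\Sigma_\omega\setminus R_\omega$. The vertices of $\Sigma_\omega\cap R_\omega$ form trivial stubs, and all other paths are links or stubs of $\G$.

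Replace each of these trivial stubs by the stub of $\sigma_\omega$ with the same last vertex. The added vertices were holes, so they lie outside the residual graph and on no other path. The barrier of $\pi*\pi'$ is also a barrier of $\G$, and (W1)--(W3) are unaffected. We have obtained a wave of $\G$ in which $t$ is a hole. This contradicts the looseness of $\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ctbl}]
Let $\sigma$ be a wave of the given countable coloured graph whose residual graph $\mathbf H$ is loose. Enumerate the terminals of $\mathbf H$ as $t_0,t_1,\dots$. We construct states of $\mathbf H$ that have no holes and have loose residual graphs, starting with the state that consists of the trivial stubs at all terminals.

If $t_n$ does not yet lie on a link, then it lies on a stub. Apply Lemma~\ref{lem:one} to the last vertex of this stub in the current residual graph, and compose the two states. Now $t_n$ lies on a link, and all earlier links are unchanged.

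The links obtained in this way form a packing $\cP$ that covers all terminals of $\mathbf H$. The barrier $(\emptyset,c)$, with each link as its own core, shows that $(\emptyset,\cP)$ is a wave of $\mathbf H$. Since $\mathbf H$ is loose, it has no vertices. So the residual graph of $\sigma$ is empty, and the links of $\sigma$ form a strongly maximal packing by Lemma~\ref{lem:cert}.
\end{proof}

\section{Outlook}\label{sec:out}
Jo\'o's conjectures remain open for general uncountable graphs. By Lemma~\ref{lem:pair} and the reductions in Section~\ref{sec:red}, the existence of Mader pairs and of strongly maximal systems in all three settings would follow if every coloured graph had a strongly maximal packing. By Corollary~\ref{cor:loose} and Lemma~\ref{lem:cert}, it would suffice to show that every loose coloured graph is empty.

Our proof of this uses countability twice. In the proof of Theorem~\ref{thm:ctbl}, it lets us link all terminals in $\omega$ steps. In Lemma~\ref{lem:one}, it lets us exhaust the exits while deleting only finitely many vertices at each stage. The second use seems to be the more serious one, because after infinitely many deletions a wave may have holes that no finite stage detects.

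For two colours, Aharoni and Berger \cite{AB} overcome this by combining waves that belong to different finite sets of deleted vertices. With more colours, the barrier of one wave can cut a cell of another into infinite parts, and we do not know how to combine such waves. A natural next step is to decide whether Lemma~\ref{lem:one} holds for coloured graphs of size $\aleph_1$.

\end{document}
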